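\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\allowdisplaybreaks

\begin{document}

\title{Reconstruction of Multiple Strings from Their Prefix-Suffix Compositions: The Order of the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a mixture of polymers is read by tandem mass spectrometry, one learns the compositions of their prefixes and suffixes, but not which polymer each fragment came from. We study the largest size $A_q(n,h)$ of a $q$-ary code of length $n$ in which every set of at most $h$ codewords can be reconstructed from this information. For binary codes and large $h$, the known constructions have rate $O(\log h/h)$, while the known upper bound exceeds $1/2$.

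We show that neither has the right order. For every fixed $q\ge2$, uniformly in $n,h\ge 2$, we prove that $\log A_q(n,h)=\Theta\big(n(\log h/h)^{1/q}+\log n\big)$. In particular, the optimal binary rate is $\Theta(\sqrt{\log h/h})$. For two binary strings, we raise the lower bound on the rate from $1/2$ to $0.63$.

In addition, for fixed $q$ and $h$ we give codes whose rate has the optimal order and which can be constructed, encoded and decoded in deterministic polynomial time. They recover any multiset of at most $h$ codewords, even if the compositions of a constant fraction of all lengths are corrupted arbitrarily. This fraction depends on neither $q$ nor $h$.
\end{abstract}

\section{Introduction}

Synthetic polymers are a candidate medium for dense archival storage \cite{Ouahabi}. Each symbol is represented by a monomer with its own mass, and a string is stored as a chain of monomers. To read the string, a tandem mass spectrometer breaks many copies of the chain and weighs the pieces. In the standard idealization, the mass of a piece reveals its \emph{composition}, that is, how often each symbol occurs in it.

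Acharya, Das, Milenkovic, Orlitsky and Pan \cite{Acharya} introduced the problem of recovering a string from the compositions of all its substrings, and codes for that model were developed in \cite{PGM,BWY}. Gabrys, Pattabiraman and Milenkovic \cite{GPMconf,GPM} then proposed a model closer to the actual readout. Each chain is broken only once, so that only prefixes and suffixes are seen, and several different chains are read together. They called a code an \emph{$h$-multicomposition code}, or $h$-MC code, if every set of at most $h$ codewords is determined by the pooled compositions of its prefixes and suffixes, and they asked for the largest rate of such a code.

Their construction has rate $1/h$. It computes the coordinatewise integer sum of the stored strings from the compositions, and takes the strings from a binary $B_h$ code, in which this sum identifies the summands. The best rate of binary $B_h$ codes is $\Theta(\log h/h)$ \cite{DR}, and it is at most $0.5753$ for $h=2$ \cite{CLZ}, so this method cannot go further. The conference paper \cite{GPMconf} claimed that $1/h$ is optimal when $h$ is a power of two. The claim was corrected in \cite{GPM}. The upper bound given there equals $2/3$ for $h=2$ and stays above $1/2$ for all $h$. Thus it was not known whether the optimal rate tends to zero.

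Ye and Elishco \cite{YE} gave a complete analysis of the case $h=1$. They presented it as a step towards the case of several strings, which they left open. Yang and Chen \cite{YC} found a criterion for a given multiset of strings of equal weight to be reconstructible up to reversal. Chen \cite{Chen} introduced a general error model. He also gave a scheme of rate $1/(h+1)$ in which the $h$ strings are encoded jointly, and a variant that corrects $\Theta(n)$ errors. These works leave the following questions open.
\begin{description}[leftmargin=2.3cm,labelwidth=2.1cm]
\item[Question 1:] Does the optimal rate of $h$-MC codes tend to zero as $h$ grows?
\item[Question 2:] What is its order of magnitude? How does the largest code size depend on $n$, $h$ and the alphabet?
\item[Question 3:] Can this order be attained by explicit codes with efficient decoding, also in the presence of errors?
\end{description}

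We answer all three. Let $A_q(n,h)$ be the largest size of a $q$-ary $h$-MC code of length $n$. Our main result, Theorem~\ref{thm:main}, states that for all $n,h\ge2$,
\begin{equation}\label{eq:main}
\log A_q(n,h)=\Theta\left(n\left(\frac{\log h}{h}\right)^{1/q}+\log n\right),
\end{equation}
with constants depending only on $q$. For $q=2$ and large $h$, the optimal rate lies between $\frac18\sqrt{\log h/h}$ and $(1+o(1))\sqrt{\log h/h}$. Theorem~\ref{thm:explicit} attains the optimal order by explicit codes that correct $n/2000$ errors.

The exponent $1/q$ comes from a balance between two costs. View a string as the lattice path traced by its prefix compositions. By giving up about $n/w$ bits, one can pass from any code to a subcode whose paths lie in a single tube of width $w$. Inside the tube, the readout of $h$ paths consists of $nw^{q-1}$ counts of $O(\log h)$ bits each. The rate is therefore at most of order $1/w+w^{q-1}\log h/h$, which is smallest when $w^q\approx h/\log h$. To match this bound, we let each codeword move to a new one of $w^{q-1}$ parallel lanes every $\Theta(w)$ symbols. Each lane then acts as a separate adder channel, whereas the integer sum used in \cite{GPM} provides only one.

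The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:upper} proves the upper bound and answers Question~1. Section~\ref{sec:lower} proves the matching lower bound and answers Question~2. Section~\ref{sec:explicit} gives the explicit codes and answers Question~3. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q,h\ge2$ are integers, $\Sigma_q=\{0,\dots,q-1\}$, $\log$ is the binary logarithm, and
\[
\rho=\rho_q(h)\triangleq\left(\frac{\log h}{h}\right)^{1/q}<1 .
\]
For $\bs=s_1\cdots s_n\in\Sigma_q^n$ we write $\bs_i^j=s_i\cdots s_j$. The \emph{composition} of $\bs$ is the vector $c(\bs)=(c_0,\dots,c_{q-1})$, where $c_\sigma$ is the number of occurrences of $\sigma$ in $\bs$. For a multiset $S$ of strings of length $n$ and $1\le i\le n$, define the multisets
\[
\cP_i(S)=\{c(\bs_1^i):\bs\in S\},\qquad
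\cM_i(S)=\cP_i(S)\cup\{c(\bs_{n-i+1}^n):\bs\in S\},
\]
where multiplicities add. The \emph{readout} of $S$ is $\cM(S)=(\cM_1(S),\dots,\cM_n(S))$. A composition determines the length of its string, so the readout carries the same information as the pooled multiset of all prefix and suffix compositions.

\begin{definition}
A set $\cC\subseteq\Sigma_q^n$ is an \emph{$h$-MC code} \cite{GPM} if $\cM(S)\ne\cM(T)$ for all distinct subsets $S,T\subseteq\cC$ of size at most $h$. We call it \emph{strong} if the same holds for all distinct multisets of at most $h$ codewords. The largest size of an $h$-MC code is denoted by $A_q(n,h)$, and
\[
R_q(h)\triangleq\limsup_{n\to\infty}\frac1n\log A_q(n,h).
\]
\end{definition}

\begin{example}
For both $S=\{0101,1010\}$ and $T=\{0110,1001\}$, the prefixes of lengths $1,2,3,4$ have weights $\{0,1\}$, $\{1,1\}$, $\{1,2\}$, $\{2,2\}$, and so do the suffixes. Hence no $2$-MC code contains all four strings.
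\end{example}

Let $d_p(S,T)$ be the number of $i$ with $\cP_i(S)\neq\cP_i(T)$. For a code $\cC$, let $d_h(\cC)$ be the minimum of $d_p(S,T)$ over distinct multisets $S,T$ of at most $h$ codewords. As in \cite{Acharya,YE}, we use the \emph{generating polynomial}
\[
P_{\bs}=\sum_{i=0}^n\bx^{c(\bs_1^i)}\in\mathbb{Z}[x_0,\dots,x_{q-1}],\qquad \bx^c\triangleq x_0^{c_0}\cdots x_{q-1}^{c_{q-1}},
\]
and we write $(F)_i$ for the homogeneous part of degree $i$ of a polynomial $F$. Then
\begin{equation}\label{eq:poly}
\cP_i(S)=\cP_i(T)\quad\Longleftrightarrow\quad\Big(\sum_{\bs\in S}P_{\bs}-\sum_{\bt\in T}P_{\bt}\Big)_i=0 .
\end{equation}

Our codes separate prefixes from suffixes by a leading run of ones and a trailing run of zeros, a device also used in \cite{GPM,YE}. The \emph{imbalance} of a string, or of its composition, is the number of nonzero symbols minus the number of zeros. For an integer $B\ge0$, a string is \emph{$B$-balanced} if all its prefixes and suffixes have imbalance in $[-B,B]$.

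\begin{lemma}\label{lem:frame}
Let $n\ge n'+2B+2$. For a $B$-balanced string $\bs$ of length $n'$, put $\hat\bs=1^{B+1}\,\bs\,0^{\,n-n'-B-1}$. Let $S$ be a multiset of such strings, let $\hat S=\{\hat\bs:\bs\in S\}$, and let $1\le i\le n'$. Then $\cP_i(S)$ is obtained from $\cM_{B+1+i}(\hat S)$ by keeping the compositions of positive imbalance and subtracting $c(1^{B+1})$ from each. In particular, if $\cC$ consists of $B$-balanced strings and $d_h(\cC)\ge1$, then $\hat\cC$ is a strong $h$-MC code.
\end{lemma}
\begin{IEEEproof}
The prefix of $\hat\bs$ of length $B+1+i$ is $1^{B+1}\bs_1^i$, and its imbalance is at least $1$. At least $B+1$ zeros were appended to $\bs$. So the suffix of the same length either consists of zeros, or is a suffix of $\bs$ followed by at least $B+1$ zeros. In both cases its imbalance is negative.
\end{IEEEproof}

\section{Codes that are too large for unique reconstruction}\label{sec:upper}

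We first cover all strings by a small number of narrow tubes. The argument is a discrete form of the covering of Lipschitz functions by Kolmogorov and Tikhomirov \cite{KT}.

\begin{lemma}\label{lem:tubes}
For every integer $w\ge1$, the set $\Sigma_q^n$ can be partitioned into at most $2^{(q-1)\lceil n/w\rceil}$ classes such that, within each class and for each $i$, the composition $c(\bs_1^i)$ takes at most $w^{q-1}$ values.
\end{lemma}
\begin{IEEEproof}
For a string $\bs$ and a symbol $\sigma\neq0$, let $f_\sigma(i)$ be the number of occurrences of $\sigma$ in $\bs_1^{\min\{i,n\}}$, and let $g_\sigma(j)=\lfloor f_\sigma(jw)/w\rfloor$. The increments of $f_\sigma$ are $0$ or $1$, and hence so are those of $g_\sigma$. Also $g_\sigma(0)=0$. Put two strings in the same class if they have the same values $g_\sigma(j)$ for all $\sigma\ne0$ and $j\le\lceil n/w\rceil$. This gives at most $2^{(q-1)\lceil n/w\rceil}$ classes.

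Write $i=jw+r$ with $0\le j<\lceil n/w\rceil$ and $0\le r\le w$. Put $g=g_\sigma(j)$ and $\delta=g_\sigma(j+1)-g$. We claim that
\[
gw+\delta r\le f_\sigma(i)\le gw+\delta r+w-1 .
\]
If $\delta=0$, this follows from $gw\le f_\sigma(jw)\le f_\sigma(i)\le f_\sigma(jw+w)\le gw+w-1$. If $\delta=1$, then $f_\sigma(i)\le f_\sigma(jw)+r\le gw+w-1+r$ and $f_\sigma(i)\ge f_\sigma(jw+w)-(w-r)\ge gw+r$. So within a class each $f_\sigma(i)$ takes at most $w$ values. The $q-1$ numbers $f_\sigma(i)$ determine $c(\bs_1^i)$.
\end{IEEEproof}

Inside one tube we bound the information in the readout through the variances of the counts, as is classical for coin weighing and for the adder channel \cite{ER,DR}.

\begin{theorem}\label{thm:upper}
Let $w\ge1$ be an integer and $W=w^{q-1}$. Then
\[
\log A_q(n,h)\le(q-1)\left\lceil\frac nw\right\rceil+\frac{nW}{2h}\log\left(2\pi e\Big(\frac hW+\frac1{12}\Big)\right)+\log(hW).
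\]
\end{theorem}
\begin{IEEEproof}
Let $\cC$ be an $h$-MC code. By Lemma~\ref{lem:tubes}, it has a subcode $\cC'$ of size
\[
M\ge|\cC|\,2^{-(q-1)\lceil n/w\rceil}\,W^{-1}
\]
whose strings lie in one class and have the same composition. It suffices to show that $\log(M/h)$ is at most the middle term of the bound. That term is positive because $2\pi e>12$, so we may assume $M\ge h$.

Let $S$ be a uniformly random $h$-subset of $\cC'$. All strings in $\cC'$ have the same composition, so $\cP_1(S),\dots,\cP_n(S)$ determine the suffix compositions as well. Hence they determine $S$.

For each $i$, list $W$ vectors that include all compositions $c(\bs_1^i)$ with $\bs\in\cC'$. Let $p_{i,v}$ be the fraction of strings of $\cC'$ for which $c(\bs_1^i)$ is the $v$th vector, and let $X_{i,v}$ be the multiplicity of this vector in $\cP_i(S)$. The variable $X_{i,v}$ is hypergeometric, so its variance is at most $hp_{i,v}$. An integer-valued random variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$ \cite{CT}. Using subadditivity of entropy, concavity of the logarithm and $\sum_vp_{i,v}=1$, we get
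\[
h\log\frac Mh\le\log\binom Mh=H(S)\le\sum_{i=1}^n\sum_{v=1}^WH(X_{i,v})\le\frac{nW}2\log\left(2\pi e\Big(\frac hW+\frac1{12}\Big)\right).
\]
Dividing by $h$ completes the proof.
\end{IEEEproof}

For example, $w=5$ gives $R_2(100)<0.42$. Choosing $w$ as a function of $h$ answers Question~1.

\begin{corollary}\label{cor:upper}
For all $n$, we have $\log A_q(n,h)\le(2q+1)n\rho+2\log h+q$. Moreover, $R_2(h)\le(1+o(1))\sqrt{\log h/h}$ as $h\to\infty$.
\end{corollary}
\begin{IEEEproof}
Take $w=\lfloor1/\rho\rfloor\ge1/(2\rho)$. Then $W\le\rho^{1-q}=\rho h/\log h\le h$ and $2\pi e(h/W+1/12)\le18h\le h^6$. So the three terms in Theorem~\ref{thm:upper} are at most $2(q-1)n\rho+q$, $3n\rho$ and $2\log h$, respectively.

For $q=2$, take instead $w=\lceil2\sqrt{h/\log h}\,\rceil$. Then $\log(h/w)=(\frac12+o(1))\log h$, and therefore
\[
R_2(h)\le\frac1w+(1+o(1))\frac{w\log h}{4h}=(1+o(1))\sqrt{\frac{\log h}h},
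\]
as claimed.
\end{IEEEproof}

\section{Codes that allow unique reconstruction}\label{sec:lower}

\subsection{A special case: two binary strings}

We begin with $q=h=2$. Here uniformly random strings already beat every $B_2$ code. This subsection is not needed for the general case.

\begin{proposition}\label{prop:two}
Let $\lambda=\frac12+\frac1{\sqrt3}$. Then $R_2(2)\ge\frac13(2-\log\lambda)>0.63$.
\end{proposition}
\begin{IEEEproof}
Let $\bs,\bt$ be independent and uniform in $\Sigma_2^n$. Let $D_i$ be the weight of $\bs_1^i$ minus the weight of $\bt_1^i$, and let $K_i$ be the number of $j\le i$ with $D_{j-1}=0\ne D_j$. The prefix compositions of $\{\bs,\bt\}$ determine, for each $i$, both $|D_i|$ and the sum of the two weights. The sequence $D_i$ cannot change sign without visiting $0$. Hence at most $2^{K_n}$ ordered pairs have the same prefix compositions as $(\bs,\bt)$.

The increments of $D_i$ are $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Put $z=1/\sqrt3$ and $Y_i=2^{K_i}z^{|D_i|}$. Given the first $i$ steps, the expectation of $Y_{i+1}/Y_i$ is $\frac12+z$ if $D_i=0$, and $\frac12+\frac14(z+z^{-1})$ otherwise. Both numbers equal $\lambda$, so $\E Y_i=\lambda^i$. Consequently
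\[
\E2^{K_{i+1}}-\E2^{K_i}=\tfrac12\E\big[2^{K_i}\mathbf 1_{D_i=0}\big]\le\tfrac12\lambda^i ,
\]
and summing gives $\E2^{K_n}\le7\lambda^n$. So two independent random pairs have the same prefix compositions with probability at most $7(\lambda/4)^n$.

Now draw $M=\lfloor\frac14(4/\lambda)^{n/3}\rfloor$ independent uniform strings. Delete one string from each quadruple of distinct indices that forms two such pairs. This removes at most $7M^4(\lambda/4)^n\le7M/64$ strings on average. Delete repeated strings, of which there are at most $M^22^{-n}=o(M)$ on average. Finally, delete the strings with a prefix whose imbalance exceeds $2\sqrt n$ in absolute value. By Kolmogorov's maximal inequality there are at most $M/4$ of these on average.

For large $n$, some outcome leaves at least $M/2$ strings, and they are $\lceil4\sqrt n\,\rceil$-balanced. Two distinct sets of at most two strings can have the same prefix compositions only if they are disjoint pairs, and we have excluded this. By Lemma~\ref{lem:frame} we obtain a $2$-MC code of length $n+O(\sqrt n)$ and size at least $M/2$.
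\end{IEEEproof}

\subsection{The general case}

For large $h$, we need codewords that leave a narrow tube much sooner than uniformly random strings do. We build them from the following blocks.

\begin{construction}\label{con:block}
Let $w\ge2$ and $\ell\ge1$ be integers. The set of \emph{lanes} is $Z=\{0,\dots,w-1\}^{q-1}$, and $W=|Z|=w^{q-1}$. For $z\in Z$, let $\bar z=(w-1-z_1,\dots,w-1-z_{q-1})$ and
\[
\alpha(z)=1^{z_1}0^{w-1-z_1}\;2^{z_2}0^{w-1-z_2}\cdots(q-1)^{z_{q-1}}0^{w-1-z_{q-1}},
\]
where exponents denote repetition. Let $\beta(0)=01$ and $\beta(1)=10$. The \emph{block} with lane $z$ and \emph{payload} $u\in\{0,1\}^\ell$ is the string
\[
\alpha(z)\,\beta(u_1)\cdots\beta(u_\ell)\,\alpha(\bar z)
\]
of length $b=2(q-1)(w-1)+2\ell$. Its $j$th \emph{checkpoint} is the position $i_j=(q-1)(w-1)+2j-1$ of the first symbol of $\beta(u_j)$. In a \emph{random block}, $z$ and $u$ are independent and uniform.
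\end{construction}

\begin{example}
For $q=2$, $w=3$ and payload $(1,0)$, the blocks in lanes $0,1,2$ are $00\,10\,01\,11$, $10\,10\,01\,10$ and $11\,10\,01\,00$.
\end{example}

All blocks have the same composition, with exactly $b/2$ zeros. Hence every concatenation of blocks is $(b/2)$-balanced. The next lemma shows that a single checkpoint imposes one condition in each occupied lane.

\begin{lemma}\label{lem:check}
Let $k\ge1$, let $\mu_1,\dots,\mu_k$ be nonzero integers, let $\bs_1,\dots,\bs_k$ be independent random blocks, and put $F=\sum_r\mu_rP_{\bs_r}$. Condition on the lanes of the blocks, and let $k_z$ be the number of blocks in lane $z$. Then the $\ell$ events $(F)_{i_j}=0$ are independent, and each has probability at most
\[
p\triangleq\min\Big\{\frac12,\ \prod_{z\in Z}(1+k_z)^{-1/2}\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\bs_r$ have lane $z(r)$ and payload $(u_{r,1},\dots,u_{r,\ell})$. Then
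\[
(P_{\bs_r})_{i_j}=\bx^{c(\alpha(z(r)))}(x_0x_1)^{j-1}\big(x_0+u_{r,j}(x_1-x_0)\big).
\]
So $(F)_{i_j}$ depends only on $u_{1,j},\dots,u_{k,j}$, which gives the independence. It vanishes if and only if
\[
(x_0-x_1)\sum_{z\in Z}\Big(\sum_{r:\,z(r)=z}\mu_ru_{r,j}\Big)\bx^{c(\alpha(z))}=x_0\sum_{r}\mu_r\bx^{c(\alpha(z(r)))}.
\]
The right side is fixed by the conditioning. The polynomial ring has no zero divisors, and the monomials $\bx^{c(\alpha(z))}$ are distinct. Therefore the equation allows at most one value for each inner sum on the left.

These inner sums are independent. By Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erdos}, a sum of $\kappa$ independent uniform bits with nonzero real coefficients takes any given value with probability at most $2^{-\kappa}\binom{\kappa}{\lfloor\kappa/2\rfloor}$. This quantity is at most $(1+\kappa)^{-1/2}$ for all $\kappa\ge0$, and at most $\frac12$ for $\kappa\ge1$. Multiplying over the lanes gives the claim.
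\end{IEEEproof}

This bound is weak when the blocks crowd into few lanes, but crowding is itself unlikely. The next lemma combines the two effects.

\begin{lemma}\label{lem:occ}
Let $a\ge3$ be an integer such that
\begin{equation}\label{eq:cond}
(a-1)\ln(a+1)\ge\frac{2eh}W+\ln W,
\end{equation}
and put $\theta=2-\frac4{a+1}$. Choose $k$ lanes independently and uniformly, where $1\le k\le2h$, and let $k_z$ be the number of times lane $z$ is chosen. Then
\[
\E\prod_{z\in Z}(1+k_z)^{-a}\le e^{-\theta k}.
\]
\end{lemma}
\begin{IEEEproof}
Put $\eta=1/(a+1)$. For $0\le\kappa\le a$, concavity gives $a\ln(1+\kappa)\ge\kappa\ln(1+a)$, that is, $(1+\kappa)^{-a}\le\eta^\kappa$. For $\kappa>a$ we have $(1+\kappa)^{-a}\le\eta^a$. Hence $(1+k_z)^{-a}\le\eta^a+\eta^{k_z}$ in all cases. Expanding the product, we obtain
\[
\E\prod_z(1+k_z)^{-a}\le\sum_{J\subseteq Z}\eta^{a|J|}\,\E\,\eta^{\sum_{z\notin J}k_z}
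\le\sum_{J\subseteq Z}\eta^{a|J|}\Big(\frac{|J|}W+\eta\Big)^k
\le\sum_{j\ge0}\frac{(W\eta^a)^j}{j!}\Big(\frac jW+\eta\Big)^k .
\]
Apply the inequality $y\le e^{ey-2}$ with $y=j/W+\eta$. It shows that the last sum is at most
\[
\exp\big(-2k+e\eta k+W\eta^ae^{ek/W}\big).
\]
By \eqref{eq:cond} and $k\le 2h$, we have $W\eta^ae^{ek/W}\le\eta\le\eta k$. Since $e+1<4$, the lemma follows.
\end{IEEEproof}

We now choose codewords at random. Part (ii) of the next proposition will be used in Section~\ref{sec:explicit}.

\begin{proposition}\label{prop:inner}
Let $a,W,\theta$ be as in Lemma~\ref{lem:occ}, and let $m,M\ge1$ be integers.
\begin{enumerate}[label=(\roman*)]
\item If $\ell=2a$ and $M\le e^{\theta m}/(4h)$, there is a code $\cC$ of $M$ strings, each a concatenation of $m$ blocks, with $d_h(\cC)\ge1$.
\item If $\ell=4a$, $\theta\ge1.9$ and $M\le e^{m/4}/(4h)$, there is such a code with $d_h(\cC)\ge m\ell/32$.
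\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Form $\bs_1,\dots,\bs_M$ from $Mm$ independent random blocks. A \emph{pattern} is a vector $\mu\in\{-h,\dots,h\}^M$ with $k$ nonzero entries, where $1\le k\le2h$. For each $k$ there are at most $(2hM)^k$ patterns. Put $F_\mu=\sum_r\mu_rP_{\bs_r}$.

The difference of two distinct multisets of at most $h$ indices is a pattern. By \eqref{eq:poly}, it thus suffices to make every $F_\mu$ nonzero at the required number of checkpoints. This also makes the strings distinct. All blocks have the same composition. So at a checkpoint in the $v$th block position, the homogeneous part of $F_\mu$ is a fixed monomial times the corresponding part for the $v$th blocks alone. Hence Lemma~\ref{lem:check} applies to each of the $m$ block positions, and these positions are independent.

(i) Call $\mu$ \emph{bad} if $F_\mu$ vanishes at all $m\ell$ checkpoints. By Lemmas~\ref{lem:check} and~\ref{lem:occ}, this has probability at most $(\E p^{2a})^m\le e^{-\theta km}$. The expected number of bad patterns is at most
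\[
\sum_{k=1}^{2h}\big(2hMe^{-\theta m}\big)^k\le\sum_{k=1}^{2h}2^{-k}<1 .
\]
So some outcome has no bad pattern.

(ii) Call a block position \emph{weak} for $\mu$ if $F_\mu$ is nonzero at fewer than $\ell/16$ of its checkpoints. The binary entropy of $1/16$ is less than $7/16$, and $p\le\frac12$. So, given the lanes, a position is weak with probability at most
\[
\sum_{j<\ell/16}\binom\ell jp^{\ell-j}\le2^{7\ell/16}p^{15\ell/16}\le p^{\ell/2}=p^{2a}.
\]
By Lemma~\ref{lem:occ}, the unconditional probability is at most $e^{-\theta k}$. Now call $\mu$ \emph{bad} if at least $m/2$ positions are weak. This has probability at most $2^me^{-\theta km/2}\le e^{-km/4}$, because $0.95-\ln2>\frac14$. As in (i), the expected number of bad patterns is less than $1$. If $\mu$ is not bad, then $F_\mu$ is nonzero at $m\ell/32$ or more checkpoints.
\end{IEEEproof}

\begin{lemma}\label{lem:param}
Let $w=\lceil1/\rho\rceil$ and $a=26qw$. Then $2\le w\le2/\rho$, $\theta\ge1.9$, and \eqref{eq:cond} holds.
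\end{lemma}
\begin{IEEEproof}
The first two claims follow from $\rho<1$ and $a\ge104$. Since $\log h\le h^{2/3}$, we have $w^q\ge h/\log h\ge h^{1/3}$. Hence $h/W\le w\log h\le3qw\log w$. As $6e/\ln2<24$, the right side of \eqref{eq:cond} is at most $24qw\ln w+q\ln w\le25qw\ln w\le(a-1)\ln(a+1)$.
\end{IEEEproof}

We can now prove the main result, which answers Question~2.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $\rho=(\log h/h)^{1/q}$.
\begin{enumerate}[label=(\roman*)]
\item There are constants $c_q,C_q>0$ such that for all $n,h\ge2$,
\[
c_q(n\rho+\log n)\le\log A_q(n,h)\le C_q(n\rho+\log n).
\]
\item For all $h\ge2$, we have $\dfrac{\rho}{80q}\le R_q(h)\le(2q+1)\rho$.
\item As $h\to\infty$,
\[
\Big(\frac1{4\sqrt{2e\ln2}}-o(1)\Big)\sqrt{\frac{\log h}h}\le R_2(h)\le(1+o(1))\sqrt{\frac{\log h}h},
\]
where $1/(4\sqrt{2e\ln2})=0.128\ldots$
\end{enumerate}
All the lower bounds are achieved by strong $h$-MC codes.
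\end{theorem}
\begin{IEEEproof}
Take $w$ and $a$ from Lemma~\ref{lem:param} and $\ell=2a$. Then $b\le106qw\le212q/\rho$. Let $m=\lfloor n/b\rfloor-2$, so that $n\ge mb+b+2$. If $e^{\theta m}\ge4h$, then Proposition~\ref{prop:inner}(i) and Lemma~\ref{lem:frame} with $B=b/2$ give a strong code of length $n$ and size $\lfloor e^{\theta m}/(4h)\rfloor$. Otherwise we take a code with one word. In both cases the size is at least $e^{\theta m}/(8h)$. Since $m\ge n/b-3$ and $1.9\le\theta\le2$, this yields
\begin{equation}\label{eq:lower}
\log A_q(n,h)\ge\frac{n\rho}{80q}-\log h-12 .
\end{equation}
Together with Corollary~\ref{cor:upper}, this proves (ii).

For (i), note that the strings $1^j0^{n-j}$, $0\le j\le n$, have distinct compositions. They form a strong $h$-MC code for every $h$, so $\log A_q(n,h)\ge\log n\ge1$. Suppose first that $h\le n^q$. Then Corollary~\ref{cor:upper} gives the upper bound. By \eqref{eq:lower}, we have $n\rho/(80q)\le(q+13)\log A_q(n,h)$, which gives the lower bound. Suppose next that $h>n^q$. The function $\log h/h$ decreases for $h\ge4$, so
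\[
n\rho_q(h)\le n\rho_q(n^q)=(q\log n)^{1/q}\le2\log n .
\]
Both bounds now follow from $\log n\le\log A_q(n,h)\le\log A_q(n,n^q)$ and the first case.

The upper bound in (iii) is in Corollary~\ref{cor:upper}. For the lower bound, fix $\varepsilon>0$ and put
\[
y=\sqrt{2eh/\ln h},\qquad W=w=\lceil2y\rceil,\qquad a=\lceil(1+\varepsilon)y\rceil,\qquad\ell=2a .
\]
The left side of \eqref{eq:cond} is $(1+\varepsilon+o(1))\frac y2\ln h$ and the right side is $(1+o(1))\frac y2\ln h$. So \eqref{eq:cond} holds for large $h$. Moreover, $\theta=2-o(1)$ and $b=(8+4\varepsilon+o(1))y$. Proposition~\ref{prop:inner}(i) and Lemma~\ref{lem:frame} give
\[
R_2(h)\ge\frac{\theta}{b\ln2}=\frac{1-o(1)}{(4+2\varepsilon)\sqrt{2e\ln2}}\sqrt{\frac{\log h}h}.
\]
Since $\varepsilon$ was arbitrary, (iii) follows.
\end{IEEEproof}

\section{Explicit codes that correct composition errors}\label{sec:explicit}

In this section $q$ and $h$ are fixed, and implied constants may depend on them. We use the error model of Chen \cite{Chen}. A sequence $Y=(Y_1,\dots,Y_n)$ of multisets is a readout of $S$ with \emph{$t$ errors} if $Y_i\ne\cM_i(S)$ for $t$ values of $i$. Thus any corruption of the compositions of one length counts as one error. This covers the missing compositions and the mass reducing substitutions considered in \cite{GPM,YE}.

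We use Proposition~\ref{prop:inner}(ii), at length $O(\log n)$, as an inner code. It reveals the unordered multiset of outer symbols in each position. We therefore need an outer code in which these multisets determine the codewords, and whose rate does not decrease with $h$. We obtain one from the expander construction of Alon, Edmonds and Luby \cite{AEL}. That construction was used in \cite{JMST,JS} to transfer list decodability and other local properties from short linear codes to long ones. Here we apply it to a nonlinear short code.

\subsection{Ingredients}

We quote two known results. The first is the linear-algebraic list recovery algorithm \cite{GW} for the folded Reed--Solomon codes of \cite{GR}, applied with rate $1/2$ and $8L$ interpolation variables.

\begin{lemma}[\cite{GR,GW}]\label{lem:frs}
Fix an integer $L\ge1$ and put $\phi=40L$. Let $\F$ be a prime field with $\phi m<|\F|\le2\phi m$ and primitive element $\omega$, and let $\Gamma=\F^\phi$. For $f\in\F[X]$ of degree less than $\phi m/2$ and $1\le u\le m$, put
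\[
f_u=\big(f(\omega^{\phi(u-1)}),f(\omega^{\phi(u-1)+1}),\dots,f(\omega^{\phi u-1})\big)\in\Gamma .
\]
Given sets $L_1,\dots,L_m\subseteq\Gamma$ of size at most $L$, one can list, in deterministic time polynomial in $m$, all such $f$ with $f_u\in L_u$ for at least $3m/4$ values of $u$.
\end{lemma}

We take $L=3h$ and call these polynomials \emph{messages}. There are $|\Gamma|^{m/2}$ of them. By counting roots, distinct messages $f,g$ satisfy $f_u\neq g_u$ for at least $m/2$ values of $u$.

The second result is the expander mixing lemma, applied to a suitable fixed power of the Margulis--Gabber--Galil graph.

\begin{lemma}[see \cite{HLW}]\label{lem:exp}
There is an integer $D=D(h)$ with the following property. For every perfect square $m$, one can construct in polynomial time a $D$-regular bipartite multigraph whose sides are copies of $\{1,\dots,m\}$, such that any left set $U$ and any right set $V$ are joined by at least
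\[
\frac{D|U||V|}m-\frac{Dm}{8h}
\]
edges.
\end{lemma}

We denote the $j$th edge at a left vertex $u$ by $(u,j)$, and its right endpoint by $v(u,j)$. The last ingredient is a short code in which few symbols coincide.

\begin{lemma}\label{lem:mid}
Let $\Lambda$ be a set of size $\lceil3h(2^{D+1}|\Gamma|)^{16/D}\rceil$. There are maps $G_1,\dots,G_D:\Gamma\to\Lambda$ such that for all $r\le3h$ and all distinct $\gamma_1,\dots,\gamma_r\in\Gamma$,
\begin{equation}\label{eq:mid}
\sum_{j=1}^D\Big(r-\big|\{G_j(\gamma_1),\dots,G_j(\gamma_r)\}\big|\Big)\le\frac{Dr}{16}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Say that $\gamma_l$ is \emph{repeated at $j$} if $G_j(\gamma_l)=G_j(\gamma_{l'})$ for some $l'<l$. The left side of \eqref{eq:mid} is the number of such pairs $(l,j)$. Choose all values $G_j(\gamma)$ independently and uniformly. For a fixed tuple, reveal its $rD$ values in order of increasing $l$. Given the earlier values, each one is a repeat with probability at most $3h/|\Lambda|$. So \eqref{eq:mid} fails with probability at most
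\[
2^{rD}(3h/|\Lambda|)^{Dr/16}\le(2|\Gamma|)^{-r}.
\]
The expected number of failing tuples is at most $\sum_{r=1}^{3h}2^{-r}<1$.
\end{IEEEproof}

\subsection{The code and its distance}

\begin{construction}\label{con:code}
Take $w$ and $a$ from Lemma~\ref{lem:param} and $\ell=4a$, so that $b\le3\ell$ and $b\le210qw\le420q/\rho$. Let $m$ be a perfect square, and put
\[
m_0=\big\lceil4\ln(4h|\Lambda|^D)\big\rceil,\qquad n_0=m_0b,\qquad n'=mn_0 .
\]
By Proposition~\ref{prop:inner}(ii), there is a code $\cC_0$ of length $n_0$, made of blocks, with $|\Lambda|^D$ words and $d_h(\cC_0)\ge m_0\ell/32\ge n_0/96$. Fix a bijection $\psi:\Lambda^D\to\cC_0$. For $n\ge n'+b+2$, a message $f$ is encoded as follows.
\begin{description}[leftmargin=1.5cm,labelwidth=1.3cm]
\item[Step 1:] Write the symbol $G_j(f_u)$ on each edge $(u,j)$.
\item[Step 2:] For each right vertex $v$, let $E_v(f)\in\Lambda^D$ be the tuple of symbols on the edges at $v$, in a fixed order.
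\item[Step 3:] Form $\bs=\psi(E_1(f))\cdots\psi(E_m(f))$. Output the string $\hat\bs$ of length $n$ from Lemma~\ref{lem:frame}, with $B=b/2$.
\end{description}
\end{construction}

For a multiset $S$ of messages, let $E_v(S)$ be the multiset $\{E_v(f):f\in S\}$.

\begin{lemma}\label{lem:outer}
If $S$ and $T$ are distinct multisets of at most $h$ messages, then $E_v(S)\ne E_v(T)$ for at least $m/2$ right vertices $v$.
\end{lemma}
\begin{IEEEproof}
This is clear if $|S|\ne|T|$. Otherwise we cancel common elements and write $S=\{f^1,\dots,f^k\}$ and $T=\{g^1,\dots,g^k\}$, where $1\le k\le h$ and $f^i\ne g^{i'}$ for all $i,i'$. Let $V_0$ be the set of $v$ with $E_v(S)=E_v(T)$. For each $v\in V_0$, fix a permutation $\pi_v$ with $E_v(f^i)=E_v(g^{\pi_v(i)})$ for all $i$. Let $N$ be the number of triples $(u,j,i)$ such that
\[
v=v(u,j)\in V_0\qquad\text{and}\qquad f^i_u\ne g^{\pi_v(i)}_u .
\]

We first bound $N$ from below. Let $U_{ii'}=\{u:f^i_u\ne g^{i'}_u\}$ and $V_{ii'}=\{v\in V_0:\pi_v(i)=i'\}$. Then $N$ is the sum over $i,i'$ of the number of edges between $U_{ii'}$ and $V_{ii'}$. We have $|U_{ii'}|\ge m/2$ and $\sum_{i,i'}|V_{ii'}|=k|V_0|$. So Lemma~\ref{lem:exp} gives
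\begin{equation}\label{eq:Nlow}
N\ge\frac{Dk|V_0|}2-\frac{k^2Dm}{8h}\ge\frac{Dk|V_0|}2-\frac{Dkm}8 .
\end{equation}

For the upper bound, fix $u$ and consider the list of $2k$ symbols $f^1_u,\dots,f^k_u,g^1_u,\dots,g^k_u$. Let $\gamma_1,\dots,\gamma_r$ be its distinct values, ordered so that their multiplicities satisfy $\nu_1\ge\dots\ge\nu_r$. Let $\tau_l$ be the number of $j$ at which $\gamma_l$ is repeated, in the sense of the proof of Lemma~\ref{lem:mid}. Applying \eqref{eq:mid} to $\gamma_1,\dots,\gamma_l$ gives $\tau_1+\dots+\tau_l\le Dl/16$ for every $l\le r$.

Suppose $(u,j,i)$ is counted by $N$, and let $v=v(u,j)$. Then $f^i_u$ and $g^{\pi_v(i)}_u$ are distinct but have the same image under $G_j$. So whichever of them comes later among $\gamma_1,\dots,\gamma_r$ is repeated at $j$. For fixed $j$, different $i$ use disjoint pairs of entries of the list. Hence the number of such $i$ is at most the sum of $\nu_l$ over those $\gamma_l$ that are repeated at $j$. Summing over $j$, and putting $\nu_{r+1}=0$, we see that $u$ contributes at most
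\[
\sum_{l=1}^r\nu_l\tau_l=\sum_{l=1}^r(\nu_l-\nu_{l+1})(\tau_1+\dots+\tau_l)\le\frac D{16}\sum_{l=1}^r(\nu_l-\nu_{l+1})\,l=\frac D{16}\cdot2k
\]
triples. Thus $N\le Dkm/8$. Comparing with \eqref{eq:Nlow} gives $|V_0|\le m/2$.
\end{IEEEproof}

\subsection{Decoding}

\begin{theorem}\label{thm:explicit}
Fix $q,h\ge2$. For all sufficiently large $n$, there is a strong $h$-MC code in $\Sigma_q^n$ of rate at least
\[
\frac1{40000\,q}\left(\frac{\log h}h\right)^{1/q}
\]
in which every multiset of at most $h$ codewords can be recovered from any readout with at most $n/2000$ errors. The code can be constructed, encoded and decoded deterministically in time polynomial in $n$.
\end{theorem}
\begin{IEEEproof}
\emph{Rate.} In Construction~\ref{con:code} we have $m_0=64\ln|\Gamma|+O(1)=64\phi\ln m+O(1)$. Let $m$ be the largest square for which $n'+b+2\le n$. Then $n'=(1-o(1))n$, and the rate is
\[
\frac{(m/2)\log|\Gamma|}{n}=\frac{1-o(1)}{128\,b\ln2}\ge\frac\rho{40000\,q}
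\]
for large $n$.

\emph{Construction and encoding.} The proof of Lemma~\ref{lem:mid} chooses $|\Gamma|$ independent elements of $\Lambda^D$. The proof of Proposition~\ref{prop:inner}(ii) chooses $|\Lambda|^D$ independent strings from a set of size $(W2^\ell)^{m_0}$. All these numbers are polynomial in $m$. In each proof there are polynomially many bad events, each depends on at most $3h$ of the choices, and the expected number that occur is less than $1$. Their conditional probabilities can be computed by enumeration. So the method of conditional expectations finds $G_1,\dots,G_D$ and $\cC_0$ in polynomial time. Encoding then takes polynomial time as well.

\emph{Distance.} All words of $\cC_0$ have the same composition. So for a multiset $S$ of messages, the prefix compositions ending in the $v$th inner word are those of $\psi(E_v(S))$, shifted by a known vector. By Lemmas~\ref{lem:outer} and~\ref{lem:frame}, the readouts for two distinct multisets of at most $h$ messages differ in at least $\frac m2\cdot\frac{n_0}{96}=\frac{n'}{192}$ lengths. For large $n$ this exceeds $n/1000$. Hence at most one such multiset is within $n/2000$ errors of any given $Y$.

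\emph{Decoding.} Let $Y$ be a readout for $S$ with $t\le n/2000$ errors. For large $n$ we have $t<n'/1536$. The decoder has four steps.

First, it applies the rule of Lemma~\ref{lem:frame} to $Y$ and removes the known shifts. For each $v$, it finds by exhaustive search a multiset $\tilde E_v$ of at most $h$ elements of $\Lambda^D$ such that the prefix compositions of $\psi(\tilde E_v)$ disagree with the data for the $v$th inner word in the fewest lengths. Call $v$ \emph{wrong} if $\tilde E_v\ne E_v(S)$. A wrong $v$ requires at least $n_0/192$ errors among its own $n_0$ lengths. So at most $192t/n_0<m/8$ right vertices are wrong.

Second, for each edge $(u,j)$, let $L_{u,j}\subseteq\Lambda$ be the set of symbols that the tuples in $\tilde E_{v(u,j)}$ assign to this edge. Then $|L_{u,j}|\le h$. The decoder computes
\[
L_u=\{\gamma\in\Gamma: G_j(\gamma)\in L_{u,j}\text{ for at least }D/2\text{ values of }j\}.
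\]
We claim that $|L_u|<3h$. Otherwise take $r=3h$ elements of $L_u$, and let $r_j$ of them be mapped into $L_{u,j}$ by $G_j$. They have at most $h+r-r_j$ distinct images under $G_j$. So the left side of \eqref{eq:mid} is at least $\sum_j(r_j-h)\ge rD/2-hD=Dr/6$, a contradiction.

Third, the decoder runs the algorithm of Lemma~\ref{lem:frs} on $L_1,\dots,L_m$. Fewer than $Dm/8$ edges end at wrong vertices, so fewer than $m/4$ left vertices have more than $D/2$ such edges. Every other left vertex $u$ satisfies $f_u\in L_u$ for all $f\in S$. Hence the resulting list, which has polynomial size, contains every message of $S$.

Finally, the decoder encodes each multiset of at most $h$ messages from this list and outputs the one whose readout is within $n/2000$ errors of $Y$. By the distance bound, this is $S$. Each of the four steps takes polynomial time.
\end{IEEEproof}

By Corollary~\ref{cor:upper}, the rate in Theorem~\ref{thm:explicit} is optimal up to a factor depending only on $q$, even among codes that correct no errors. This answers Question~3.

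\section{Conclusion}\label{sec:conclusion}

We studied the reconstruction of up to $h$ strings from their pooled prefix-suffix compositions, and showed the following:
\begin{itemize}
\item the logarithm of the largest code size is given by \eqref{eq:main} for all $n$ and $h$;
\item in particular, the optimal binary rate is $\Theta(\sqrt{\log h/h})$, which tends to zero but exceeds the rate of $B_h$ codes by an unbounded factor;
\item explicit codes attain the optimal order while allowing repeated strings and a linear number of errors.
\end{itemize}

We have not determined the leading constant. For $q=2$, our asymptotic bounds differ by a factor of less than $8$, and we have not shown that $R_2(h)\sqrt{h/\log h}$ converges. For two strings, Proposition~\ref{prop:two} and \cite{GPM} give $0.63<R_2(2)\le2/3$, and the exact value is open. Lastly, the degree of the polynomial running time in Theorem~\ref{thm:explicit} depends on $q$ and $h$. It would be useful to have codes of the same order of rate whose decoding time is polynomial in $n$ and $h$ together.

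\end{document}
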